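\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbH}{\mathbb{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mfi}{\mathfrak{i}}
\newcommand{\wM}{\widetilde{M}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Non-formal generalized K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

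\begin{abstract}
\noindent
We show that compact generalized K\"ahler manifolds need not be formal, and we determine the dimensions in which formality can fail. Non-formal examples exist in every even dimension from six on, simply connected ones in every even dimension from eight on, and both bounds are sharp. There are also simply connected examples with obstructions to formality of arbitrarily high order. All of them are blow-ups, along the canonical holomorphic ideals of generalized Poisson submanifolds, and their Massey products are linking numbers of the centers. Their torsion three-forms are not exact.
\end{abstract}

\tableofcontents

\section{Introduction}

Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} proved that a compact K\"ahler manifold is formal: its cohomology ring determines its de Rham algebra up to quasi-isomorphism, so that all Massey products vanish. Formality has since been a standard test for telling K\"ahler geometry apart from its neighbors. In symplectic geometry the first simply connected manifolds to fail the test were blow-ups. They were found by Babenko and Taimanov \cite{BT}, who followed McDuff \cite{Mc} in embedding a non-formal manifold in a projective space and blowing it up.

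\medskip\noindent
Generalized K\"ahler geometry, which goes back to Gates, Hull and Ro\v{c}ek \cite{GHR} and was put in its present form by Gualtieri \cite{Gu}, retains much more of the K\"ahler package. In particular there is a Hodge decomposition, and there is an analogue of the $dd^c$--lemma on which the proof in \cite{DGMS} rests \cite{GuH}. One is led to ask whether compact generalized K\"ahler manifolds are formal. This was taken up by Cavalcanti \cite{Ca}, who proved formality for a different differential algebra attached to the structure and deduced that nilmanifolds other than tori carry no invariant generalized K\"ahler structure. Brienza and Fino \cite{BF} returned to the question for their mapping tori. The basic examples (K\"ahler manifolds, compact Lie groups, surfaces of class VII and their products) are formal, and we know of no non-formal example in the literature. The method of Babenko and Taimanov does not help to find one, since it needs a non-formal center to begin with.

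\medskip\noindent
In this paper we answer the question in the negative, in every dimension where that is possible. There is a non-formal compact generalized K\"ahler manifold of real dimension $2n$ if and only if $n\geq 3$, and a simply connected one if and only if $n\geq 4$ (Theorem \ref{main}). The simplest is a blow-up of $S^3\times S^3\times S^2$. Nor does formality hold up to any fixed order. Over a formal base the Leray spectral sequence of a principal torus bundle degenerates at the third page, whereas over simply connected generalized K\"ahler manifolds it can have non-zero differentials on arbitrarily late pages (Theorem \ref{higher}). As usual, the torsion of a generalized K\"ahler structure is allowed to be any closed three-form. It is not exact in our examples, and the case of exact torsion is not settled here.

The construction starts from an idea of Bailey, Cavalcanti and van der Leer Dur\'an \cite{BCL}: a generalized Poisson submanifold carries a canonical holomorphic ideal, and this ideal alone determines a blow-up. On a generalized K\"ahler manifold the two complex structures therefore lift to one and the same smooth blow-up, and the metric can be repaired by a Hamiltonian flow. This was carried out for points on four-manifolds by Cavalcanti and Gualtieri \cite{CG}, and for more general centers by van der Leer Dur\'an \cite{LD}. We need several centers at once, belonging to both generalized complex structures, so we give a complete proof of the version that we use. Its method is that of those papers. The new point is topological. Generalized Poisson submanifolds can be null-homologous and linked, although the ambient manifold and the centers are all formal. Blowing up turns the linking number into a Massey product, much as happens in the complement of a link \cite{Mas}.

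\medskip\noindent
Section \ref{review} collects the results that we quote and the manifolds that will be blown up. In Section \ref{blowup} we identify the holomorphic ideals of the centers and construct the metric on the blow-up. Section \ref{massey} contains the examples: the simply connected ones in Section \ref{sc}, the six-dimensional one in Section \ref{six} and those of higher order in Section \ref{high}. Section \ref{exact} is a comment on exact torsion.

\section{Generalized K\"ahler Geometry}
\label{review}

We regard a bilinear form on a manifold $M$ as a map $TM\to T^\ast M$ by inserting a vector in the first argument, and a bivector as a map $T^\ast M\to TM$. A star denotes the transpose. For a complex structure $J$ and a function $f$ we have $d^c_Jf=-J^\ast df$, and for a Hermitian metric $g$ we write $\omega_J=gJ$.

\begin{defn}
A \textsl{generalized K\"ahler structure} is a Riemannian metric $g$ together with two orthogonal complex structures $I$ and $J$ such that
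\begin{align*}
d^c_I\omega_I=-d^c_J\omega_J=:H, \qquad dH=0.
\end{align*}
The three-form $H$ is the \textsl{torsion}.
\end{defn}

\noindent
The definition is insensitive to the signs of $I$ and $J$, and products of generalized K\"ahler manifolds are generalized K\"ahler.

To relate it to generalized complex geometry, give $\T M=TM\oplus T^\ast M$ the pairing $\langle X+\xi,Y+\eta\rangle=\frac12(\xi(Y)+\eta(X))$. For any two-form $b$ the graphs of $b+g$ and $b-g$ are orthogonal to each other, and the pairing restricts to $g$ and $-g$ on them. Given orthogonal almost complex structures $I$ and $J$, put
\begin{align}
\label{ell}
\ell_I=\{X+(b+g)X \mid X\in T^{0,1}_I\},\qquad \ell_J=\{Y+(b-g)Y\mid Y\in T^{0,1}_J\}.
\end{align}
Then $L_1=\ell_I\oplus\ell_J$ and $L_2=\ell_I\oplus\overline{\ell_J}$ are Lagrangian subbundles of $\T M_\C$ with $L_j\cap\overline{L_j}=0$.

\begin{thm} (\cite{Gu})
\label{gual}
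The triple $(g,I,J)$ is generalized K\"ahler if and only if $L_1$ and $L_2$ are both involutive for the Courant bracket twisted by some closed three-form $H_0$. In that case $H=\pm H_0\pm db$, with signs that depend only on conventions.
\end{thm}

\noindent
We denote by $\J_1$ and $\J_2$ the generalized complex structures with $(+i)$--eigenbundles $L_1$ and $L_2$. They are interchanged when $J$ is replaced by $-J$.

\begin{thm} (\cite{Hi})
\label{hitchin}
On a generalized K\"ahler manifold the bivector $Q=\frac12[J,I]g^{-1}$ is Poisson, and it is the real part of a $J$--holomorphic Poisson structure $\sigma$.
\end{thm}

\noindent
Note that $IQ=QI^\ast$ and $JQ=QJ^\ast$, directly from the formula.

\begin{ex}
\label{sphere}
A K\"ahler manifold is generalized K\"ahler in two ways, with $I=J$ and with $I=-J$. We write $\mbP^1_+$ and $\mbP^1_-$ for the projective line with these two structures.
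\end{ex}

\begin{ex}
\label{group}
Let $G=SU(2)^k$ with $k$ even, and write an element of the $i$-th factor as
\begin{align*}
\begin{pmatrix} a_i&-\bar b_i\\ b_i&\bar a_i\end{pmatrix},\qquad |a_i|^2+|b_i|^2=1.
\end{align*}
Take a bi-invariant metric. On the Lie algebra choose an orthogonal complex structure which preserves the diagonal subalgebra and for which each $db_i$ has type $(1,0)$. Let $J$ be its left-invariant and $I$ its right-invariant extension. This is a generalized K\"ahler structure whose torsion is a Cartan three-form \cite{Gu}. The maps
\begin{align}
\label{hopf}
G\to(\mbP^1)^k,\qquad ([a_i:b_i])_{i}\quad\text{and}\quad([\bar a_i:b_i])_i,
\end{align}
are holomorphic for $J$ and for $I$ respectively, because they are so at the identity and are equivariant for left, respectively right, translations. The first is a product of Hopf fibrations.
\end{ex}

\begin{ex}
\label{hopfsurface}
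On the Hopf surface $(\C^2\setminus 0)/\Z$, where $\Z$ acts by real dilations, take the metric $(|da|^2+|db|^2)/(|a|^2+|b|^2)$. Let $J$ have holomorphic coordinates $(a,b)$ and let $I$ have holomorphic coordinates $(\bar a,b)$. This is a generalized K\"ahler structure in which $I$ and $J$ commute \cite{AG}.
\end{ex}

\noindent
We turn to the results of \cite{BCL}. A \textsl{holomorphic ideal} for a closed submanifold $Y\subset M$ is an ideal of complex valued smooth functions that is trivial off $Y$ and is generated, near each point of $Y$, by the components of a submersion to $\C^l$ with zero set $Y$. A \textsl{divisor} is a locally principal ideal with nowhere dense zero set. A submanifold $Y$ of a generalized complex manifold $(M,\J)$ is \textsl{generalized Poisson} if $\J N^\ast Y=N^\ast Y$.

\begin{thm} (\cite{BCL})
\label{bcl}
\begin{itemize}
\item[i)] For every holomorphic ideal $\I$ there is a smooth map $p:\wM\to M$, unique up to unique isomorphism, which is universal among smooth maps that pull $\I$ back to a divisor. If $\I$ is generated by the holomorphic functions vanishing on a complex submanifold, then $p$ is the complex blow-up.
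\item[ii)] A closed generalized Poisson submanifold $Y$ has a canonical holomorphic ideal $\I_Y$, described as follows. By \cite{Ba}, near a point of $Y$ the generalized complex structure is, up to a $B$--field, the product of a symplectic vector space and a holomorphic Poisson structure $\sigma_0$ on an open subset of $\C^m$. The coordinates can be chosen so that $Y=\{z^1=\dots=z^l=0\}$, where $z^1,\dots,z^l$ generate a Poisson ideal for $\sigma_0$. Then $\I_Y=\langle z^1,\dots,z^l\rangle$.
\end{itemize}
\end{thm}

\noindent
In the chart of part ii), the eigenbundle of the second factor is $T^{0,1}\oplus(1+\sigma_0)T^{\ast 1,0}$. Observe also that a map pulls $\I$ back to a divisor exactly when it does so for $\overline{\I}$. Conjugate ideals therefore have the same blow-up.

\section{Blowing up submanifolds}
\label{blowup}

Throughout this section $(M,g,I,J)$ is a generalized K\"ahler manifold.

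\subsection{Positive and negative submanifolds}

\begin{defn}
Let $Y\subset M$ be a closed submanifold which is complex for both $I$ and $J$. We call $Y$ \textsl{positive} if $I$ and $J$ induce the same complex structure on the normal bundle $NY$, and \textsl{negative} if they induce opposite ones.
\end{defn}

\begin{ex}
\label{divisors}
Points of $\mbP^1_+$ are positive and points of $\mbP^1_-$ are negative. In Example \ref{group} we see from (\ref{hopf}) that
\begin{align*}
A_i:=\{b_i=0\}\quad\text{is positive},\qquad A_i':=\{a_i=0\}\quad\text{is negative}.
\end{align*}
The same holds for $\{b=0\}$ and $\{a=0\}$ in Example \ref{hopfsurface}. Signs are preserved under taking the product with another manifold, and under transverse intersection of submanifolds of equal sign.
\end{ex}

\noindent
A positive or negative submanifold has two holomorphic ideals, one from each complex structure. They turn out to have the same blow-up (compare \cite{LD}).

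\begin{prop}
\label{ideal}
If $Y$ is positive, the $I$--holomorphic and the $J$--holomorphic functions vanishing on $Y$ generate the same ideal of smooth functions. If $Y$ is negative, they generate conjugate ideals.
\end{prop}

\begin{proof}
Replacing $J$ by $-J$ if necessary, we may assume that $Y$ is positive. Take $b=0$ in (\ref{ell}). A covector $\xi$ of type $(1,0)$ for both $I$ and $J$ lies in $L_1$, since $X=g^{-1}\xi$ is of type $(0,1)$ for both and $2\xi=(X+gX)-(X-gX)$. Hence $N^\ast Y_\C$ is the sum of a subbundle of $L_1$ and its conjugate, and $Y$ is generalized Poisson for $\J_1$. We show that both ideals equal $\I_Y$.

In the chart of Theorem \ref{bcl}, the vector part of a section of $L_1$ is a combination of vector fields along the symplectic factor, the $\partial/\partial\bar z^j$ and the $\sigma_0(dz^j)$. All of these preserve $\I_Y$. Since $\ell_I\subset L_1$, every vector field of type $(0,1)$ for $I$ preserves $\I_Y$. Choose $I$--holomorphic coordinates $w$ with $Y=\{w^1=\dots=w^l=0\}$. For $j\leq l$ all the derivatives $\partial^{\alpha}z^j/\partial\bar w^\alpha$ then lie in $\I_Y$, and so vanish on $Y$. It follows that at each point of $Y$ the Taylor series of $z^j$ lies in the ideal generated by $w^1,\dots,w^l$. For an ideal generated by analytic functions, membership can be tested on Taylor series \cite[Ch.~VI]{Mal}. Thus $z^j=\sum_{i\leq l} c^j_iw^i$ with smooth coefficients. The matrix $(c^j_i)$ is invertible along $Y$ because $(z^1,\dots,z^l)$ is a submersion, so $\I_Y=\langle w^1,\dots,w^l\rangle$. The argument for $J$ is the same, using $\ell_J$.
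\end{proof}

\noindent
Write $\mfi_Y$ for the sheaf of $J$--holomorphic functions vanishing on $Y$. If $Y$ is positive or negative then $I$ and $J$ commute on $NY$, so along $Y$ the image of $Q$ is tangent to $Y$. In other words, $\mfi_Y$ is a Poisson ideal for $\sigma$.

\begin{defn}
A positive or negative submanifold $Y$ is \textsl{Abelian} if $\{\mfi_Y,\mfi_Y\}\subset\mfi_Y^2$. A finite collection of Abelian submanifolds is \textsl{admissible} if, at every point of $M$, the members passing through that point have the same sign and linearly independent conormal spaces.
\end{defn}

\begin{rem}
\label{abelian}
A transverse intersection of hypersurfaces $\{z^i=0\}$ of equal sign is Abelian. Indeed, each $\langle z^i\rangle$ is a Poisson ideal, so $\{z^i,z^j\}$ is divisible by $z^iz^j$. All our centers will be of this form.
\end{rem}

\subsection{A deformation}

The pullback of the metric to a blow-up is degenerate. To correct it we use a deformation that originates in \cite{AGG,Hi} and was developed in \cite{CG,GuD,GS}. We include the proof because we need the statement without any compactness assumption.

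\begin{lem}
\label{deform}
Let $J_t$, for $0\leq t\leq t_0$, be a smooth family of almost complex structures with $J_0=J$. Suppose that $\dot J_t=QK_t$, where $K_t$ is a smooth family of closed two-forms and $K_t$ has type $(1,1)$ for $J_t$. Put $F_t=\int_0^tK_s\,ds$, and define a symmetric form $g_t$ and a two-form $b_t$ by
\begin{align*}
g_t+b_t=g+F_tI.
\end{align*}
If every $g_t$ is positive definite, then $(g_t,I,J_t)$ is generalized K\"ahler, with torsion $H\pm db_t$.
\end{lem}

\begin{proof}
We drop the subscript $t$; the bivector $Q$ is that of the initial structure. We have
\begin{align*}
\dot g=\tfrac12(KI-I^\ast K),\qquad \dot b-\dot g=I^\ast K,\qquad KJ=-J^\ast K.
\end{align*}
The first formula shows that $I$ remains orthogonal. It also gives $Q\dot g=\frac12(QKI-IQK)=\frac12[\dot J,I]$. So for all $t$
\begin{align}
\label{Qg}
Qg=\tfrac12(JI-IJ),\qquad gQ=\tfrac12(J^\ast I^\ast-I^\ast J^\ast),
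\end{align}
the second identity being the transpose of the first. The derivative of $gJ+J^\ast g$ is the sum of
\begin{align*}
\dot gJ+J^\ast\dot g&=\tfrac12(KIJ+I^\ast J^\ast K-KJI-J^\ast I^\ast K),\\
gQK+KQg&=\tfrac12(J^\ast I^\ast K-I^\ast J^\ast K+KJI-KIJ),
\end{align*}
which is zero. Hence $J_t$ is orthogonal for $g_t$, and we can form the bundles $L_1^t$ and $L_2^t$ of the data $(g_t,b_t,I,J_t)$.

Let $e^{iF}$ be the map $X+\xi\mapsto X+\xi+iFX$. We claim that $e^{iF}L_1^t$ does not depend on $t$. It suffices to show that this space is spanned by families of vectors whose derivatives lie in it. For $X\in T^{0,1}_I$ we have $X+(b+g)X=X+g_0X-iFX$, so the image of this vector under $e^{iF}$ is constant. For a family $Y\in T^{0,1}_{J_t}$, the derivative of $e^{iF}(Y+(b-g)Y)$ is $e^{iF}w$, where
\begin{align*}
w=\dot Y+(b-g)\dot Y+(I^\ast+i)KY.
\end{align*}
Since $L_1^t$ is Lagrangian, we have to check that $w$ is orthogonal to it. For $X\in T^{0,1}_I$,
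\begin{align*}
\langle w,X+(b+g)X\rangle=\tfrac12K(Y,(I+i)X)=0.
\end{align*}
For $Y'\in T^{0,1}_J$ we have $K(Y,Y')=0$, so
\begin{align}
\label{pair}
\langle w,Y'+(b-g)Y'\rangle=-g(\dot Y,Y')+\tfrac12K(Y,IY').
\end{align}
Differentiating $JY=-iY$ shows that $\dot Y\equiv\frac i2QKY$ modulo $T^{0,1}_J$. Using (\ref{Qg}), together with $JY'=-iY'$ and $K(Y,J\,\cdot)=iK(Y,\cdot)$, we find
\begin{align*}
g(\dot Y,Y')=\tfrac i4K(Y,(IJ-JI)Y')=\tfrac12K(Y,IY').
\end{align*}
So (\ref{pair}) vanishes and the claim is proved. Replacing $(J_t,Q)$ by $(-J_t,-Q)$ gives the same conclusion for $L_2^t$.

Thus $L_j^t=e^{-iF_t}L_j^0$ for $j=1,2$. A closed two-form acts as a symmetry of the Courant bracket, so both bundles are involutive for the original three-form. Theorem \ref{gual} now applies.
\end{proof}

\noindent
Families as in the lemma come from Hamiltonian flows. For a real function $f$ put
\begin{align}
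\label{XK}
X=Q(df),\qquad K=-dd^c_Jf.
\end{align}
Then
\begin{align}
\label{LXJ}
\mcL_XJ=QK.
\end{align}
To see this, let $\nabla$ be the flat connection of a $J$--holomorphic chart. Since $\sigma$ is holomorphic we have $\nabla_{Jv}Q=J\nabla_vQ$, and therefore
\begin{align*}
(\mcL_XJ)v=J\nabla_vX-\nabla_{Jv}X=Q(J^\ast\nabla_vdf-\nabla_{Jv}df)=Q(\iota_v\,d(J^\ast df)).
\end{align*}

\subsection{The blow-up}

Let $Y_1,\dots,Y_m$ be an admissible collection. By Proposition \ref{ideal} and Theorem \ref{bcl}, the complex blow-ups of $Y_j$ for $I$ and for $J$ are the same smooth manifold $\wM_j\to M$. These maps are mutually transverse, so their fiber product
\begin{align*}
p:\wM\to M
\end{align*}
is a manifold to which both $I$ and $J$ lift. We call it the blow-up of the collection and keep the names $I$ and $J$ for the lifts. We write $E_j=p^{-1}(Y_j)$ and $E=\bigcup_j E_j$.

\begin{thm}
\label{gkblowup}
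The blow-up of an admissible collection in a compact generalized K\"ahler manifold has a generalized K\"ahler structure with torsion class $p^\ast[H]$. If $I$ and $J$ commute, then so do the complex structures of the blow-up.
\end{thm}

\begin{proof}
We first lift $\sigma$, by the computation of Polishchuk \cite{Po}. Locally the ideals $\mfi_j:=\mfi_{Y_j}$ are generated by disjoint sets of $J$--holomorphic coordinates. For $j\neq l$ we get $\{\mfi_j,\mfi_l\}\subset\mfi_j\cap\mfi_l=\mfi_j\mfi_l$, and the Abelian condition is the same inclusion for $j=l$. A chart of $\wM$ consists of one generator $s_j$ of each $\mfi_j$, the ratios $z/s_j$ for the other generators $z$ of $\mfi_j$, and the remaining coordinates $u$. The inclusions above, and the fact that each $\mfi_j$ is Poisson, show that $\sigma$ takes holomorphic values on every pair among the one-forms $ds_j/s_j$, $dz/s_j$ and $du$. So $\sigma$ extends to a holomorphic Poisson structure on $\wM$ for which the vector fields $\sigma(ds_j/s_j)$ are holomorphic. In particular $Q$ lifts.

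Next we choose a Hamiltonian. Cover $M$ by finitely many open sets on which $\mfi_j$ has a tuple $z_a$ of generators, taking $z_a=1$ on the sets that miss $Y_j$. With a subordinate partition of unity $\chi_a$ put
\begin{align*}
\rho_j=\sum_a\chi_a|z_a|^2,\qquad f=\sum_j\varepsilon_j\log\rho_j,
\end{align*}
where $\varepsilon_j=\pm1$ is the sign of $Y_j$. In a chart of $\wM$, the function $\rho_j$ is $|s_j|^2$ times a smooth positive function. Hence $X$ and $K$, defined on $\wM\setminus E$ by (\ref{XK}), extend smoothly over $E$, and (\ref{LXJ}) holds everywhere. The flow $\varphi_t$ of $X$ preserves $Q$, so
\begin{align*}
J_t:=\varphi_t^\ast J,\qquad K_t:=\varphi_t^\ast K
\end{align*}
satisfy $\dot J_t=QK_t$. Define $g_t$ and $b_t$ on $\wM$ as in Lemma \ref{deform}, starting from $p^\ast g$. Then
\begin{align}
\label{expand}
g_t(v,v)=p^\ast g(v,v)+t\,h(v)+O(t^2),\qquad h(v):=dd^c_Jf(v,Iv),
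\end{align}
uniformly for $v$ in the unit sphere bundle of an auxiliary metric.

The form $p^\ast g$ is semi-definite and its kernel is $\ker dp$. We claim that $h$ is positive definite on this kernel. The fiber of $p$ over $y$ is the product of the projective spaces $\mbP(N_yY_j)$ for those $j$ with $y\in Y_j$, and $\ker dp$ is its tangent space. These $Y_j$ have a common sign $\varepsilon$, and $I=\varepsilon J$ on the fiber. If $y\in Y_j$, the restriction of $dd^c_J\log\rho_j$ to the fiber is the pullback of a Fubini--Study form on the $j$-th factor, because the $\chi_a$ are constant there. If $y\notin Y_j$ the restriction is zero. So on $\ker dp$
\begin{align*}
h(v)=\varepsilon^2\sum_{j:\,y\in Y_j}dd^c_J\log\rho_j(v,Jv)>0\qquad\text{for }v\neq0.
\end{align*}

By compactness there are $t_1,c>0$ such that $p^\ast g+t_1h\geq c$ on the unit sphere bundle. Then $p^\ast g+th\geq ct/t_1$ for $0\leq t\leq t_1$, and (\ref{expand}) gives a $t_0>0$ such that $g_t$ is a metric on $\wM$ for $0<t\leq t_0$. On $\wM\setminus E$ it is a metric for $t=0$ as well. By Lemma \ref{deform}, the triple $(g_{t_0},I,J_{t_0})$ is generalized K\"ahler on this dense open set, with torsion $p^\ast H\pm db_{t_0}$. By continuity the same holds on $\wM$.

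If $I$ and $J$ commute then $Q=0$, and $J_t=J$ for all $t$.
\end{proof}

\section{Massey products}
\label{massey}

From now on cohomology has real coefficients. A \textsl{model} of $M$ is a commutative differential graded algebra joined to the de Rham algebra by a chain of quasi-isomorphisms, and $M$ is \textsl{formal} if $(H^\ast(M),0)$ is a model. Triple Massey products can be computed in any model, and they vanish on formal manifolds. We detect them as follows.

\begin{lem}
\label{test}
Let $\alpha,\beta,\gamma$ be closed elements of a model of $M$ with $\alpha\beta=d\nu$ and $\beta\gamma=0$. Suppose that a cohomology class $\kappa$ satisfies
\begin{align*}
\kappa[\alpha]=0,\qquad\kappa[\gamma]=0,\qquad\kappa[\nu\gamma]\neq0.
\end{align*}
Then the Massey product $\langle\alpha,\beta,\gamma\rangle$ is non-trivial, and $M$ is not formal.
\end{lem}

\begin{proof}
The product is the class of $\pm[\nu\gamma]$ modulo the ideal generated by $[\alpha]$ and $[\gamma]$, and $\kappa$ annihilates that ideal.
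\end{proof}

\noindent
Two standard facts will be used. First, if $\A$ is a model of $B$, then a principal torus bundle over $B$ has the model $\A\otimes\Lambda(y_1,\dots,y_k)$, where the $y_i$ have degree one and the $dy_i$ represent the Euler classes \cite{FOT}. Second, let $B$ be the blow-up of a compact complex manifold $B_0$ along a submanifold $Z$ of codimension $c$, and let $e$ be the class of the exceptional divisor. Then \cite[Ch.~4.6]{GH}
\begin{align}
\label{additive}
H^\ast(B)=H^\ast(B_0)\oplus\bigoplus_{j=1}^{c-1}H^\ast(Z)\,e^j,\qquad \alpha e=(\alpha|_Z)\,e\quad\text{for }\alpha\in H^\ast(B_0),
\end{align}
and, writing $[Z]$ for the Poincar\'e dual class,
\begin{align}
\label{relation}
e^c=(-1)^{c-1}[Z]\quad\text{if $NZ$ is trivial},\qquad e^2=c_1(NZ)\,e-[Z]\quad\text{if }c=2.
\end{align}

\subsection{Simply connected examples}
\label{sc}

Let $G=SU(2)^2$ be as in Example \ref{group}, and let $M=G\times\mbP^1_+$. Fix $q\in\mbP^1$ and consider
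\begin{align*}
Y_1=A_1\times\{q\},\qquad Y_2=(A_1'\cap A_2')\times\mbP^1.
\end{align*}
By Example \ref{divisors} the first is positive and the second is negative. They are Abelian by Remark \ref{abelian}, and they are disjoint. By Theorem \ref{gkblowup} their blow-up $\wM$ is generalized K\"ahler. It is simply connected because $M$ is. The two centers lie over the two components of a Hopf link in the first copy of $S^3$, and this is what the next computation detects.

\begin{prop}
\label{eight}
The simply connected generalized K\"ahler eight-manifold $\wM$ has a non-trivial triple Massey product.
\end{prop}

\begin{proof}
The first map in (\ref{hopf}) makes $M$ a principal $T^2$--bundle over $(\mbP^1)^3$, with $J$--holomorphic projection. Let $h_1,h_2,x$ be the generators of the second cohomology of the three factors. With suitable orientations the Euler classes are $h_1$ and $h_2$. The centers are the preimages of two disjoint lines $Z_1$ and $Z_2$ with trivial normal bundles and classes $h_1x$ and $h_1h_2$. Hence $\wM$ is the pullback of the bundle to the blow-up $B$ of these lines. As $B$ is K\"ahler it is formal, and $\wM$ has the model
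\begin{align*}
H^\ast(B)\otimes\Lambda(y_1,y_2),\qquad dy_i=h_i.
\end{align*}
By (\ref{additive}) and (\ref{relation}) the exceptional classes satisfy
\begin{align*}
e_1^2=-h_1x,\qquad e_2^2=-h_1h_2,\qquad e_1e_2=0,\qquad h_1e_2=h_2e_2=0.
\end{align*}
Apply Lemma \ref{test} with $\alpha=\beta=e_1$, $\gamma=e_2$, $\nu=-y_1x$ and $\kappa=[y_2e_2]$. The element $y_2e_2$ is closed since $h_2e_2=0$. Its product with $e_1$ is zero, and its product with $e_2$ is
\begin{align*}
-y_2h_1h_2=-d(y_1y_2h_2).
\end{align*}
Finally $y_2e_2\,\nu\gamma=y_2y_1h_1h_2x$, which represents a generator of $H^8(\wM)$.
\end{proof}

\begin{ex}
\label{split}
The same mechanism works with commuting complex structures, at the cost of a fundamental group $\Z$. Take the product of the Hopf surface of Example \ref{hopfsurface} with $\mbP^1_+\times\mbP^1_-$, and blow up
\begin{align*}
\{b=0\}\times\{q\}\times\mbP^1_-\qquad\text{and}\qquad\{a=0\}\times\mbP^1_+\times\{q\}.
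\end{align*}
The result is a $T^2$--bundle over a blow-up $B$ of $(\mbP^1)^3$. In the evident notation it has the model $H^\ast(B)\otimes\Lambda(y_1,y_2)$ with $dy_1=h$ and $dy_2=0$, and
\begin{align*}
e_1^2=-hx_+,\qquad e_2^2=-hx_-,\qquad e_1e_2=he_2=0.
\end{align*}
Lemma \ref{test} applies to $\langle e_1,e_1,e_2\rangle$ with $\nu=-y_1x_+$ and $\kappa=[y_2e_2]$.
\end{ex}

\subsection{Dimension six}
\label{six}

In dimension six two surfaces are too small to link each other. We use instead a cycle of rational curves that links a circle. It lives on a parabolic Inoue surface with one of the metrics of LeBrun \cite{Le}, whose bi-Hermitian geometry is studied in \cite{FP}.

Let $\mbH^3=\{(x_1,x_2,z)\mid z>0\}$ have the hyperbolic metric $g_\mbH$, and put $r^2=x_1^2+x_2^2+z^2$. Let $\Gamma$ be an infinite cyclic group of dilations. The quotient
\begin{align*}
N=(\{z\geq0\}\setminus\{0\})/\Gamma
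\end{align*}
is a solid torus whose core is the image of the vertical axis. Choose two points on the core. Let $V$ be $1$ plus the sum of the Green's functions of their preimages in $\mbH^3$. These are normalized so that $\star dV$ is the curvature of a connection $\theta$ on a circle bundle with Chern number $\pm1$ around each pole. On the total space consider
\begin{align*}
g_0=Vg_\mbH+V^{-1}\theta^2.
\end{align*}
We need the following facts from \cite{Le}. Adding a fixed point over each pole, and over each point of $\{z=0\}\setminus\{0\}$, gives a smooth manifold. On it $z^2g_0$ extends to a K\"ahler metric, with complex structure $J$ and K\"ahler form
\begin{align}
\label{lebrun}
V\,dx_1\wedge dx_2+z\,dz\wedge\theta.
\end{align}
The quotient by $\Gamma$ is a compact complex surface $S$, diffeomorphic to $(S^1\times S^3)\#2\overline{\C\mbP}^2$, with a circle action whose orbit space is $N$. The preimage of $\partial N$ is a torus $T$ of fixed points. The preimage of the core consists of two holomorphic spheres $D_1$ and $D_2$, which meet transversally in two points.

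\begin{lem}
\label{inoue}
The surface $S$ has a generalized K\"ahler structure for which $D_1$ and $D_2$ are negative.
\end{lem}

\begin{proof}
The functions $(x_1,-x_2,z)/r^2$ are a second system of oriented half-space coordinates on $\mbH^3$. So $z^2r^{-4}g_0$ is K\"ahler for a second complex structure $I$, which induces the same orientation. It extends over the added points for the same reason as $J$, since $r^2$ is smooth and positive there. Along the axis the change of coordinates reverses the signs of both $dx_1\wedge dx_2/z^2$ and $dz/z$. By (\ref{lebrun}), $I=-J$ along $D_1\cup D_2$.

The metric $g=z^2r^{-2}g_0$ and the one-form $\vartheta=d\log r^2$ descend to $S$, as do $I$ and $J$. Since $r^2g$ is K\"ahler for $J$ and $r^{-2}g$ is K\"ahler for $I$, we have
\begin{align*}
d\omega_I=\vartheta\wedge\omega_I,\qquad d\omega_J=-\vartheta\wedge\omega_J.
\end{align*}
On a Hermitian surface with $d\omega=\lambda\wedge\omega$ one has $d^c\omega=\pm\star\lambda$, with a universal sign. Hence $d^c_I\omega_I=-d^c_J\omega_J=\pm\star_g\vartheta$. In terms of the Euclidean star operator $\star_0$ of the half-space,
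\begin{align*}
\star_g\vartheta=\pm zr^{-2}(\star_0\vartheta)\wedge\theta.
\end{align*}
This is closed if the vector field $zr^{-4}(x_1\partial_{x_1}+x_2\partial_{x_2}+z\partial_z)$ has zero Euclidean divergence. It does, because $zr^{-4}$ is homogeneous of degree $-3$.
\end{proof}

\noindent
The class $[\vartheta]$ spans $H^1(S)$. By Poincar\'e duality and $\vartheta\wedge\vartheta=0$ it follows that
\begin{align}
\label{cup}
[\vartheta]\cdot H^2(S)=0.
\end{align}
Let $\tau$ be a Thom form of $T$, supported in a small tubular neighborhood. By (\ref{cup}) there is a two-form $\nu$ on $S$ with $\vartheta\wedge\tau=d\nu$. It is closed near $D_1\cup D_2$.

\begin{lem}
\label{link}
We have $[D_1]+[D_2]=0$ and $\int_{D_1}\nu+\int_{D_2}\nu\neq0$.
\end{lem}

\begin{proof}
The quadrant $\{x_2=0,\ x_1\geq0\}$ projects to an annulus in $N$, which joins the core to a longitude $c$ of $\partial N$. Let $\Sigma$ be its preimage in $S$. Near $T$ this three-chain is the union of the normal discs of $T$ over $c$, so it has no boundary there and it meets $T$ transversally along $c$. By (\ref{lebrun}) both $D_1$ and $D_2$ are oriented by $dz\wedge\theta$. Hence, with the right orientation, $\partial\Sigma=D_1+D_2$. Stokes' theorem gives
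\begin{align*}
\int_{D_1}\nu+\int_{D_2}\nu=\int_\Sigma\vartheta\wedge\tau=\pm\int_c\vartheta\neq0. \tag*{\qedhere}
\end{align*}
\end{proof}

\noindent
As $D_1\cdot D_2=2$, the lemma also gives $D_1^2=D_2^2=-2$. Choose distinct points $q_1,q_2\in\mbP^1$ and put
\begin{align*}
Y_i=D_i\times\{q_i\}\subset S\times\mbP^1_-.
\end{align*}
These are disjoint negative submanifolds, and they are Abelian by Remark \ref{abelian}. Their blow-up $\wM$ is generalized K\"ahler by Theorem \ref{gkblowup}.

\begin{prop}
\label{sixprop}
The generalized K\"ahler six-manifold $\wM$ has a non-trivial triple Massey product.
\end{prop}

\begin{proof}
We work in the de Rham algebra, and pull forms and classes back from $S$ without changing their names. Let $\eta_i$ be a Thom form of the exceptional divisor $E_i$, with class $e_i$, whose support misses that of $\tau$. Let $\delta\in H^2(S)$ be dual to $D_2$. We apply Lemma \ref{test} with
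\begin{align*}
\alpha=\vartheta,\qquad\beta=\tau,\qquad\gamma=\eta_1-\eta_2,\qquad\kappa=e_1-e_2+\delta,
\end{align*}
and with $\nu$ as above.

Each $E_i$ is a $\mbP^1$--bundle over a sphere, so it is simply connected and $e_i[\vartheta]=0$. Together with (\ref{cup}) this gives $\kappa[\alpha]=0$.

Let $f_i\in H^4(\wM)$ be dual to a fiber of $E_i\to Y_i$. The normal bundle of $Y_i$ has degree $-2$, so (\ref{additive}) and (\ref{relation}) give
\begin{align*}
e_i^2=-2f_i-[Y_i],\qquad\delta e_1=2f_1,\qquad\delta e_2=-2f_2,\qquad e_1e_2=0.
\end{align*}
Therefore $\kappa[\gamma]=-[Y_1]-[Y_2]$, which is zero by Lemma \ref{link}.

It remains to evaluate $\kappa[\nu\gamma]$. The form $\nu$ is closed near the support of $\gamma$, so
\begin{align*}
\int_{\wM}\kappa[\nu\gamma]=\int_{E_1}(e_1+\delta)[\nu]-\int_{E_2}(-e_2+\delta)[\nu].
\end{align*}
On $E_i$ the class $\delta[\nu]$ is pulled back from the curve $Y_i$, so it vanishes, while $e_i$ has degree $-1$ on the fibers. The right hand side is thus $-\int_{D_1}\nu-\int_{D_2}\nu$, which is not zero by Lemma \ref{link}.
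\end{proof}

\begin{thm}
\label{main}
There is a non-formal compact connected generalized K\"ahler manifold of real dimension $2n$ if and only if $n\geq3$. There is a simply connected one if and only if $n\geq4$. In each of these dimensions there is an example with a non-trivial triple Massey product.
\end{thm}

\begin{proof}
For existence, multiply the manifolds of Propositions \ref{sixprop} and \ref{eight} by complex projective spaces. A factor is a retract of the product, so its Massey products remain non-trivial.

The converse statements follow from known results. Simply connected closed manifolds of dimension at most six are formal \cite{NM}. Compact Riemann surfaces are K\"ahler. A compact generalized K\"ahler four-manifold either admits a K\"ahler metric or has $b_1=1$; see \cite{AGG,Ap} if $I$ and $J$ induce the same orientation and \cite{AG} if they do not. Closed oriented four-manifolds with $b_1=1$ are formal \cite{FM}.
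\end{proof}

\subsection{Obstructions of higher order}
\label{high}

Let $P\to M$ be a principal torus bundle and let $\A\otimes\Lambda(w_0,\dots,w_k)$ be its model, where $\A$ is a model of $M$. Filtering by the degree in $\A$ gives the Leray spectral sequence of the bundle. From the second page on it does not depend on the choice of $\A$. If $M$ is formal we may take $\A=H^\ast(M)$, and then $d_r=0$ for all $r\geq3$. The later differentials are thus obstructions to formality, of increasing order. We show that none of them is excluded by a generalized K\"ahler structure.

\begin{thm}
\label{higher}
For every even $k\geq2$ there are a compact simply connected generalized K\"ahler manifold of dimension $5k$ and a principal $T^{k+1}$--bundle over it whose Leray spectral sequence has $d_{k+2}\neq0$.
\end{thm}

\begin{proof}
Let $M=SU(2)^k\times(\mbP^1_-)^k$, and let $\xi_i$ be the projection to the $i$-th projective line. Consider
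\begin{align*}
Y_0=A_1\cap\dots\cap A_k,\qquad Y_i=A_i'\cap\{\xi_i=q\}\quad(1\leq i\leq k),
\end{align*}
where $A_i$ and $A_i'$ now stand for their preimages in $M$. The submanifold $Y_0$ is positive and misses the others, which are negative and mutually transverse. All are Abelian, so the collection is admissible. Its blow-up $\wM$ is simply connected and generalized K\"ahler.

As in Proposition \ref{eight}, $\wM$ is a $T^k$--bundle over a K\"ahler manifold $B$, with Euler classes $h_1,\dots,h_k$. Here $B$ is obtained in two steps. One first takes $B_1\times\dots\times B_k$, where $B_i$ is $\mbP^1\times\mbP^1$ blown up at a point. The ring $H^\ast(B_i)$ has the basis $1,h_i,x_i,e_i,h_ix_i$, with
\begin{align*}
h_i^2=x_i^2=h_ie_i=x_ie_i=0,\qquad e_i^2=-h_ix_i.
\end{align*}
One then blows up a copy of $(\mbP^1)^k$ with trivial normal bundle and class $h_1\cdots h_k$, on which all $h_i$ and $e_i$ vanish. So
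\begin{align}
\label{basis}
H^\ast(B)=\bigotimes_{i=1}^kH^\ast(B_i)\ \oplus\ \bigoplus_{j=1}^{k-1}e_0^j\;\R[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2),
\end{align}
with $e_0h_i=e_0e_i=0$ for $i\geq1$ and $e_0^k=-h_1\cdots h_k$.

Let $P\to\wM$ be the torus bundle with Euler classes $e_0,\dots,e_k$. It has the model
\begin{align*}
C=\A\otimes\Lambda(w_0,\dots,w_k),\qquad\A=H^\ast(B)\otimes\Lambda(y_1,\dots,y_k),\qquad dy_i=h_i,\quad dw_j=e_j.
\end{align*}
Introduce a second grading on $C$, with values in the rational vector space with basis $u_i,v_i$ for $1\leq i\leq k$, by assigning the weights
\begin{align*}
h_i,\,y_i:\ u_i,\qquad x_i:\ v_i,\qquad e_i,\,w_i:\ \tfrac12(u_i+v_i),\qquad e_0,\,w_0:\ \tfrac1k(u_1+\dots+u_k).
\end{align*}
The relations are homogeneous and $d$ preserves weights, so the filtered complex $C$ is the direct sum of its weight spaces. Let $C'$ be the summand of weight $\sum_i(\frac32u_i+\frac12v_i)$.

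We list the monomials of $C'$, using the basis (\ref{basis}). Comparing the coefficients of $v_i$ shows that such a monomial contains no $x_i$, and exactly one of $e_i$ and $w_i$, for each $i\geq1$. Its remaining factors have weight $u_1+\dots+u_k$. They therefore consist either of one of $h_i$ and $y_i$ for each $i$, or of $e_0^{k-1}w_0$. In the second case no $e_i$ with $i\geq1$ occurs. Since also $h_ie_i=0$, we obtain
\begin{align*}
C'=\R\,s\ \oplus\ \bigotimes_{i=1}^kV_i,\qquad s=e_0^{k-1}w_0w_1\cdots w_k,\qquad V_i=\operatorname{span}(y_iw_i,\ h_iw_i,\ y_ie_i).
\end{align*}
In $V_i$ we have $d(y_iw_i)=h_iw_i-y_ie_i$, and the other two basis elements are closed. So the cohomology of $\bigotimes_iV_i$ is one-dimensional, spanned by $\prod_ih_iw_i$. Moreover
\begin{align*}
ds=e_0^kw_1\cdots w_k=-\prod_ih_iw_i.
\end{align*}
Hence $C'$ is acyclic.

The second page of the spectral sequence of $C'$ is its cohomology for the differential of $\A$ alone. That differential kills $s$ and $y_ie_i$, and sends $y_iw_i$ to $h_iw_i$. So the second page is two-dimensional, spanned by $s$ in bidegree $(2k-2,k+1)$ and by $\prod_iy_ie_i$ in bidegree $(3k,0)$. As $C'$ is acyclic these two classes must cancel, and the only differential that can join them is $d_{k+2}$.
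\end{proof}

\subsection{A remark on exact torsion}
\label{exact}

The torsion class is non-zero in all the examples above. On $SU(2)^k$ and on the Hopf surface it restricts non-trivially to a three-sphere, on $S$ it pairs non-trivially with $[\vartheta]$, and pulling back to a blow-up is injective on cohomology. For the same reason Theorem \ref{gkblowup} can never produce exact torsion from non-exact torsion. Whether a compact generalized K\"ahler manifold with $[H]=0$ has to be formal is therefore a separate question, which these examples leave open.

\end{document}
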